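# Gluon Multiplicities from Singular Yang-Mills Solutions: Exact Spectra and a Saturation Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number $N$ of gluons released by singular Yang-Mills configurations of energy $Q$. Janik, Shuryak and Zahed argued that the outgoing spectrum is a rescaled sphaleron spectrum at all energies, so that $N\propto Q^{4/5}$. We show that this law fails at high energy. We prove that any regular O(3) symmetric field of r.m.s. radius $R$ radiates at most $(\pi/\alpha)(4\alpha QR/3\pi)^{3/4}$ gluons, to leading order in $\alpha QR$ and up to a soft logarithm. The exponent is optimal. For the Diakonov-Petrov escape configuration the bound gives $N=O(Q^{3/5})$. By joining the Landau branches on their singular spheres, we also obtain an exact solution for every $Q$, together with its exact spectrum. Its multiplicity crosses over from $1.55\,(Q/M_S)^{4/5}/\alpha$ to $2.35\,(Q/M_S)^{3/5}/\alpha$, where $M_S$ is the sphaleron mass.

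## I. Introduction

Instantons [1] describe tunneling between the vacua of Yang-Mills theory. In a high-energy collision the tunneling path can absorb energy. It then ends on a magnetic cluster, which explodes into $O(1/\alpha)$ gluons. This mechanism has been proposed as a source of the soft pomeron [2], and its large multiplicity is the main signature in current collider searches [3].

Khlebnikov [4] and Diakonov and Petrov (DP) [5] treated such processes by the Landau method, in which a singular Euclidean field connects the vacuum to an escape configuration of energy $Q$. Janik, Shuryak and Zahed (JSZ) [6] approximated this configuration at high energy and found the energy density of a rescaled sphaleron. They identified it with a Lüscher-Schechter (LS) field [7]. For the outgoing spectrum and multiplicity they proposed, at all energies,

$$
n(k;Q)=\lambda^3\,n(k/\lambda;M_S),\qquad N=\frac{1.1}{\alpha}\,\lambda^4,\qquad \lambda=\left(\frac{Q}{M_S}\right)^{1/5}. \tag{1}
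$$

Here $M_S=3\pi/(4\alpha\rho)$ and $\rho$ is the instanton size.

Several other works are close to ours. Ostrovsky, Carter and Shuryak [8] studied the explosion of turning states below and at the barrier, and met a logarithmically divergent gluon number. Gould and Poppitz [9] located the complex singularities of the LS solution and found its radiation at small amplitude. Farhi, Khoze and Singleton [10] showed that it leaves a nontrivial pure gauge behind. Shurgaia [11] gave O(4) symmetric singular trajectories in radial quantization, labeled by scaling dimension instead of energy. To our knowledge, neither the LS spectrum at large amplitude nor a bound on the multiplicity of general O(3) fields has been obtained.

The purpose of this paper is to find the law that replaces (1). Our main result is that every regular O(3) symmetric field obeys

$$
N\le \frac{\pi}{\alpha}\,h^{3/4}\,(1+o(1)),\qquad h=\frac{4\alpha QR}{3\pi}\to\infty, \tag{2}
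$$

at a fixed infrared cutoff in units of $1/R$. The version valid for all $h$ is Eq. (22). It holds for the full nonlinear evolution. The high-energy escape configuration has $h\sim\lambda^4$, so (2) excludes (1). The LS fields attain the exponent in (2), with $2.00$ in place of $\pi$.

Section II fixes the notation. In Section III we estimate the size of the DP escape configuration and construct an exact singular solution for all $Q$. In Section IV we prove the bound, and in Section V we compute the exact spectra. Section VI has our conclusions. The Appendices contain two technical steps and the extension to $SU(N_c)$.

## II. O(3) Symmetric Yang-Mills

We take the group SU(2), absorb $g$ in the potential, and set $\alpha=g^2/4\pi$. A spherically symmetric field has the form [12]

$$
A_0^a=n_a a_t,\qquad A_i^a=\epsilon_{aij}n_j\frac{1-\mathrm{Re}\,\phi}{r}+(\delta_{ai}-n_an_i)\frac{\mathrm{Im}\,\phi}{r}+n_an_i\,a_r ,
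$$

with $\vec n=\vec x/r$. Its action is

$$
S=\frac1\alpha\int dt\,dr\left(|D_t\phi|^2-|D_r\phi|^2+\frac{\mathcal E^2-\mathcal B^2}{2r^2}\right), \tag{3}
$$

where $D=\partial-ia$, $\mathcal E=r^2(\partial_ta_r-\partial_ra_t)$ and $\mathcal B=|\phi|^2-1$.

Let $Q$ be the energy, and let $R$ be the r.m.s. radius of the energy density $\Theta_{00}$ at $t=0$. The coordinates

$$
t\pm r=R\tan\frac{\tau\pm\chi}{2} \tag{4}
$$

map Minkowski space to the region $|\tau|+\chi<\pi$ of $\mathbb R\times S^3$. The action keeps its form, with $(t,r)\to(\tau,\chi)$ in the derivatives and $r\to\sin\chi$ in the weights. The energy conjugate to $\tau$ is

$$
H=\frac1\alpha\int_0^\pi d\chi\left(|D_\tau\phi|^2+|D_\chi\phi|^2+\frac{\mathcal E^2+\mathcal B^2}{2\sin^2\chi}\right). \tag{5}
$$

At $t=0$ we have $\partial_\tau=(R^2+r^2)\,\partial_t/2R$. Hence

$$
H=\int d^3x\,\frac{R^2+r^2}{2R}\,\Theta_{00}=QR=\frac{3\pi}{4\alpha}\,h,\qquad h=\lambda^5\,\frac R\rho . \tag{6}
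$$

We call Cauchy data *regular* if they satisfy the Gauss law and, in some gauge, extend smoothly to $S^3$. Smooth Yang-Mills data for a compact group on a globally hyperbolic four-manifold have a global smooth development, unique up to gauge [13]. We apply this theorem to $\mathbb R\times S^3$, as in the conformal method of [14]. Regular data then give a solution that is smooth up to and including null infinity, with $\mathcal E=\mathcal B=0$ at the poles $\chi=0,\pi$.

The LS solutions with a turning point at $t=0$ are

$$
\phi=\cos\chi+iq(\tau)\sin\chi,\qquad a_\tau=0,\qquad a_\chi=q(\tau), \tag{7}
$$

where

$$
q''=-2q(q^2-1),\qquad q(0)=q_0,\qquad q'(0)=0 .
$$

They are regular. Their energy density at $t=0$ is proportional to $(r^2+R^2)^{-4}$, so $R$ is indeed the r.m.s. radius. From (5),

$$
h=q'^2+(q^2-1)^2=(q_0^2-1)^2 .
$$

The barrier is at $h=1$. The parameter $\epsilon$ of [6] is $h/2$.

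## III. Singular Yang-Mills

The Landau trajectory consists of two branches of zero energy and a branch of energy $Q$ between them. The zero-energy branches are an instanton and an antiinstanton with $\rho^2\to-\rho^2$ [4]. Each has a pole on a sphere of radius $\rho$. The spheres touch the Euclidean planes $t_E=\pm T/2$ at $r=0$.

### A. Matching on planes

DP join the branches on these planes, where

$$
A_i^a=-\frac{2\rho}{r^2}\,M_i^a,\qquad M_i^a=\frac{\rho\,(\rho\,\delta_{ai}+\epsilon_{aij}x_j)}{r^2+\rho^2}.
$$

For $T\ll\rho$ they show that gradients drop out at leading order. The field is then $A_i^a=-w(r,t_E)M_i^a$, with $\ddot w=2w^3$ and $w(r,\pm T/2)=2\rho/r^2$. We keep $M_i^a$ instead of its small-$r$ value $\delta_{ai}$, which does not affect the leading order.

Write the escape profile as $w_0=w(r,0)=2G/T$. Integrating the equation of motion gives

$$
G=\int_y^1\frac{dx}{\sqrt{1-x^4}},\qquad y=\frac{G\,r^2}{\rho T}. \tag{8}
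$$

By the implicit function theorem, $G$ is analytic in $r^2$ near the origin. It is analytic in $r^{-2}$ near infinity, where it vanishes. The form $r^{-2}M_i^a\,dx^i$ is smooth at the point at infinity of $S^3$. The escape data are therefore regular.

Define

$$
G_0=\int_0^1\frac{dx}{\sqrt{1-x^4}}=1.3110 .
$$

The integral in (8) is concave in $y$, and its integrand is at least one. Hence $G_0(1-y)\le G\le G_0-y$, that is,

$$
\frac{2G_0\rho}{G_0r^2+\rho T}\le w_0(r)\le\frac{2G_0\rho}{r^2+\rho T}. \tag{9}
$$

The left side is the interpolation used by JSZ.

The field is concentrated at $r\sim\sqrt{\rho T}$. There the gradient term in the magnetic field is smaller than the quadratic term by a factor $\sqrt{T/\rho}$. Its $r^{-3}$ tail is integrable in the two moments that we need. To leading order,

$$
Q=\frac{3}{2\alpha}\int dr\,r^2w_0^4,\qquad QR^2=\frac{3}{2\alpha}\int dr\,r^4w_0^4 .
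$$

Put $P=G_0\sqrt{\rho/T}$. The upper profile in (9) has $\lambda^5=P^5/G_0$ and $h=P^4$. The lower profile is the upper one with lengths reduced by $G_0^{-1/2}$. Both moments increase with $w_0$, so

$$
G_0^{-5/2}P^5\le\lambda^5\le G_0^{-1}P^5,\qquad G_0^{-2}P^4\le h\le P^4 .
$$

Eliminating $P$ we find, as $\lambda\to\infty$,

$$
G_0^{-6/5}\lambda^4\lesssim h\lesssim G_0^2\lambda^4 . \tag{10}
$$

### B. Matching on spheres

In Landau's quantum-mechanical formula the branches are joined where they are singular. If we do the same here, on the whole singular sphere, the problem can be solved at every energy. Spherical singular surfaces were used for scalar fields in [15]. The profile below is that of [9,11], and DP related the double well to the instanton interaction by a conformal map [5].

Continue (4) and (7) to $t=it_E$, $\tau=i\sigma$. Then

$$
r=\frac{R\sin\chi}{\cosh\sigma+\cos\chi},\qquad t_E=\frac{R\sinh\sigma}{\cosh\sigma+\cos\chi},\qquad \left(\frac{dq}{d\sigma}\right)^2=(q^2-1)^2-h .
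$$

For $q_0>1$ the solution has poles at $\sigma=\pm L$, where

$$
L=\int_0^1\frac{dx}{\sqrt{(1-x^2)\,[q_0^2(1+x^2)-2x^2]}}=\frac{1}{q_0}\,\mathbf K\!\left(\frac{2}{q_0^2}-1\right). \tag{11}
$$

Here $\mathbf K(m)$ is the complete elliptic integral with parameter $m$.

The surfaces $\sigma=\pm L$ are spheres of radius $R/\sinh L$, centered at $t_E=\pm R\coth L$. The field solves the Yang-Mills equations exactly outside them, and its electric field vanishes at $t_E=0$. Setting the radius equal to $\rho$ and the gap equal to $T$ gives

$$
R=\rho\sinh L,\qquad T=2\rho\,(\cosh L-1),\qquad \frac{Q}{M_S}=\frac{(q_0^2-1)^2}{\sinh L}. \tag{12}
$$

As $q_0$ runs from $1$ to $\infty$, $L$ decreases from $\infty$ to $0$. The family therefore contains exactly one solution for each $Q>0$.

We now check the matching. With $d=L-\sigma$, the self-dual solution with the same pole is $q=\coth d$. It has

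$$
\mathcal B=\frac{\sin^2\chi}{\sinh^2d}=\frac{4\rho^2r^2}{(X^2-\rho^2)^2},
$$

where $X$ is the distance to the center of the sphere. This is the singular instanton, reflected in the plane $t_E=T/2$. The reflection is expected, since the Landau path retraces itself. Inserting $q=\coth d+c\,d^3$ in the first integral gives $-6c=4c-h$, so

$$
q-\coth d=\frac{h}{10}\,d^3+O(d^5). \tag{13}
$$

Thus the differences of both the fields and the momenta vanish on the entire sphere.

Equations (11) and (12) have the limits

$$
\lambda\ll1:\qquad \sqrt h\simeq 8e^{-2L},\qquad h\simeq4^{1/5}\lambda^4,\qquad T\simeq128^{1/5}\rho/\lambda, \tag{14}
$$

$$
\lambda\gg1:\qquad L\simeq G_0/q_0,\qquad h\simeq G_0^{4/5}\lambda^4,\qquad T\simeq G_0^{8/5}\rho/\lambda^2. \tag{15}
$$

The time in (14) agrees with Eq. (3.11) of DP. From (15), the overlap exponent $\int T\,dQ$ is $0.482\,(4\pi/\alpha)\lambda^3$, the coefficient quoted in [6]. At high energy the escape profile becomes the right side of (9), so the two matching prescriptions are close but not identical.

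With this matching the escape configuration is *exactly* an LS field. The ratio $h/\lambda^4$ is $1.32$ in one limit and $1.24$ in the other. The JSZ rescaling therefore describes the energy density well. We show next that it does not describe the gluons.

## IV. Gluons Out: A Bound

### A. The radiation field

Future null infinity is the line $\chi=\pi-\tau$ with $0<\tau<\pi$. The retarded time on it is $u=t-r=-R\cot\tau$. Let $\Phi$ be the value of $\phi$ on this line, in the gauge where the component of $a$ along the line vanishes. Then

$$
\Phi'\equiv\frac{d\Phi}{d\tau}=(D_\tau-D_\chi)\phi .
$$

The remaining gauge freedom is a constant phase.

In this gauge $\partial_u\Phi/r$ is the transverse field strength, and $\Phi$ plays the role of the free outgoing wave (see [16] for the radiation data of classical Yang-Mills fields). The Poynting flux gives

$$
Q=\frac2\alpha\int du\,|\partial_u\Phi|^2 .
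$$

The number of gluons per unit wavenumber is accordingly

$$
n(k)=\frac{|\Psi(k)|^2+|\Psi(-k)|^2}{\pi\alpha k},\qquad \Psi(k)=\int du\,e^{iku}\,\partial_u\Phi . \tag{16}
$$

This is gauge invariant, and $\int_0^\infty k\,n\,dk=Q$ exactly. In [6] the modes were read in a gauge where $a_u$ survives at null infinity. There $\partial_u\phi$ is not the field strength, and the energy was recovered only to 7%.

The function $\Phi$ is smooth on $[0,\pi]$ and has modulus one at both ends. The difference

$$
\Delta=\Phi(\pi)-\Phi(0),\qquad |\Delta|\le2,
$$

is the color memory [10,17]. Since $\Psi(0)=\Delta$, the spectrum has a soft tail $n\simeq2|\Delta|^2/(\pi\alpha k)$. We therefore count gluons above a cutoff $k_0\le1/R$, and write

$$
N=\int_{k_0}^\infty n\,dk,\qquad \ell=1+\ln\frac1{k_0R}.
$$

By (16), $\sqrt N$ is a seminorm of $\Phi$, so it obeys the triangle inequality.

### B. A sum rule

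The current associated with the density in (5) is $-2\,\mathrm{Re}(D_\tau\phi^*D_\chi\phi)/\alpha$. It vanishes at $\chi=0$. The flux through the line $\chi=\pi-\tau$ is the sum of the density and the current. All of $H$ crosses this line, so

$$
\frac{3\pi}{4}\,h=\int_0^\pi d\tau\,|\Phi'|^2+\int_0^\pi d\tau\,\frac{\mathcal E^2+(|\Phi|^2-1)^2}{2\sin^2\tau}. \tag{17}
$$

The last term is quartic in $\Phi$. The nonlinearity does not contribute to the flux of $Q$ at null infinity, but it does contribute to the flux of $H$. It thereby limits the amplitude of the outgoing wave.

### C. The bound

Let $\|\cdot\|$ be the $L^2$ norm on $[0,\pi]$. Write the two integrals in (17) as $\pi\xi^2/2$ and $\pi\eta^4/4$, and put $s=h^{1/4}$. Then $2\xi^2+\eta^4=3s^4$, which implies

$$
\xi\eta\le s^3,\qquad \xi\le\sqrt{3/2}\;s^2,\qquad \eta\le3^{1/4}s . \tag{18}
$$

The first relation is the arithmetic-geometric mean inequality for $\xi^2,\xi^2,\eta^4$. The Cauchy-Schwarz inequality gives

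$$
\|\Phi\|^2\le\pi+\left(\int_0^\pi\frac{(|\Phi|^2-1)^2}{\sin^2\tau}\,d\tau\right)^{1/2}\left(\frac\pi2\right)^{1/2}\le\frac\pi2\,(2+\eta^2).
$$

We separate the memory by writing $\Phi=\Phi_0+\Xi$, with $\Phi_0=-\tfrac12\Delta\cos\tau$. Then $\Xi(0)=\Xi(\pi)$. Both $\|\Phi_0\|$ and $\|\Phi_0'\|$ are at most $\sqrt{\pi/2}$, so

$$
\|\Xi\|\le\sqrt{\pi/2}\,(\eta+1+\sqrt2),\qquad \|\Xi'\|\le\sqrt{\pi/2}\,(\xi+1).
$$

Appendix A shows that the gluon number of such a function, with no cutoff, satisfies

$$
\alpha N[\Xi]\le2\|\Xi\|\,\|\Xi'\|,\qquad \alpha N[\Xi]\le\|\Xi'\|^2 . \tag{19}
$$

For $s\ge1$, the first inequality and (18) give

$$
\alpha N[\Xi]\le\pi(\xi+1)(\eta+1+\sqrt2)\le\pi\,(s^3+2.96\,s^2+1.32\,s+2.42).
$$

For $s\le1$, the second gives

$$
\alpha N[\Xi]\le\pi(1+\xi^2)\le\pi\left(1+\tfrac32s^4\right).
$$

In both cases

$$
\alpha N[\Xi]\le\pi(1+s)^3 . \tag{20}
$$

The memory part has $|\Psi_0(k)|\le|\Delta|$ and energy $Q_0=3\pi|\Delta|^2/(16\alpha R)$. We use the first fact for $k<1/R$. The gluons with $k>1/R$ number at most $RQ_0$. Since $3\pi/16<2/\pi$,

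$$
\alpha N[\Phi_0]\le\frac2\pi\,|\Delta|^2\,\ell . \tag{21}
$$

The triangle inequality now yields our main result. *For all regular O(3) symmetric data and all $k_0\le1/R$,*

$$
\boxed{\;\sqrt{\alpha N}\le\sqrt\pi\,\big(1+h^{1/4}\big)^{3/2}+\sqrt{8\ell/\pi}\;} \tag{22}
$$

For large $h$ this is (2).

There is also a statement that needs no cutoff. Let $f(k_1)$ be the fraction of the energy carried by gluons with $k<k_1$. In this range $\Xi$ carries at most $k_1N[\Xi]$, and $\Phi_0$ carries at most $Q_0\le Q/h$. Hence

$$
\sqrt{f(k_1)}\le\left[\frac{4k_1R}{3h}\,\big(1+h^{1/4}\big)^3\right]^{1/2}+h^{-1/2}. \tag{23}
$$

The power $3/4$ is what one expects if the modes in a volume $R^3$ are filled up to an occupation of order $1/\alpha$, as in parton saturation [18]. Spherical symmetry is needed to enforce this limit. An abelian wave packet can be given any amplitude, and has $N\propto Q$ at fixed $R$.

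### D. Failure of the rescaling law

Inserting (10) in (22) gives, for the DP escape configuration,

$$
N\le\frac{\pi G_0^{3/2}}{\alpha}\,\lambda^3\,(1+o(1))\simeq\frac{4.7}{\alpha}\left(\frac Q{M_S}\right)^{3/5}. \tag{24}
$$

This holds for any cutoff with $\ell=o(\lambda^3)$, and it contradicts the multiplicity in (1).

The spectrum in (1) fails independently of the cutoff. It places a fixed fraction of the energy below $k_1=\lambda/\rho$, whereas (10) and (23) show that this fraction is $O(1/\lambda)$.

These conclusions do not rely on the details of the profile (8). By (6) and (22), a regular O(3) field can give $N\sim\lambda^4/\alpha$ only if $R\gtrsim\rho\lambda^{1/3}$. Such a cluster would be larger than the instanton, while the escape configuration has $R\sim\rho/\lambda$.

## V. Gluons Out: Exact Spectra

For the LS field (7), the component of $a$ along null infinity is $-q$. Hence

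$$
\Phi=(-\cos\tau+iq\sin\tau)\,e^{i\theta},\qquad \theta(\tau)=\int_0^\tau q\,d\tau' . \tag{25}
$$

Differentiating gives $\Phi'=z\sin\tau\,e^{i\theta}$, with $z=1-q^2+iq'$. The equation of motion is equivalent to $z'=2iqz$. Therefore

$$
z=(1-q_0^2)\,e^{2i\theta}.
$$

The real part of this relation is the pendulum equation $\theta'^2=q_0^2-2(q_0^2-1)\sin^2\theta$, which is solved by the Jacobi amplitude. We obtain

$$
\boxed{\;\Psi(k)=(1-q_0^2)\int_0^\pi d\tau\,\sin\tau\;e^{3i\theta(\tau)-ikR\cot\tau},\qquad \theta=\mathrm{am}\!\left(q_0\tau\,\Big|\,2-\frac2{q_0^2}\right)} \tag{26}
$$

Together with (11), (12) and (16), this is the exact spectrum of the solution of Section III B at every $Q$.

Below the barrier, a topology-changing path contains a further tunneling segment [5], which we do not construct. Equation (26) holds for every real $q_0$. It thus also covers the turning states of [8], which have $|q_0|<1$.

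As a check, $|\Phi'|^2=h\sin^2\tau$ gives

$$
Q=\frac{2h}{\alpha R}\int_0^\pi\sin^4\tau\,d\tau=\frac{3\pi h}{4\alpha R},
$$

in agreement with (6). The energy flux does not depend on $\theta$, but the spectrum does. This is why a rescaled energy density does not imply a rescaled spectrum.

### A. At the sphaleron

There are two configurations with $h=1$, up to the sign of $q_0$. For $q_0=0$ we have $\theta=0$, and

$$
n(k)=\frac{8kR^2}{\pi\alpha}\,K_1^2(kR),
$$

where $K_1$ is the modified Bessel function. This is the sphaleron studied in [8].

The configuration evolved by JSZ is $q_0=\sqrt2$, for which

$$
e^{i\theta}=\mathrm{sech}(\sqrt2\,\tau)+i\tanh(\sqrt2\,\tau).
$$

From (25), $|\Delta|^2=2+2\cos\theta(\pi)$ for any $q_0$. Here this is $2+2\,\mathrm{sech}(\sqrt2\,\pi)$, so $n(k)\simeq1.30/(\alpha k)$ at small $k$. Above the barrier $|\theta|<\pi/2$, and so $|\Delta|^2>2$.

The soft logarithm is therefore physical at and above the barrier. The finite number $1.1/\alpha$ in (1) misses it.

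### B. Below the sphaleron

For $q_0\to1$ we have $\theta=\tau+O(\sqrt h)$. To leading order,

$$
\partial_u\Phi=\frac{\sqrt h\,R^2}{(u+iR)^3}.
$$

Its Fourier transform is a single residue, and gives

$$
n(k)=\frac{\pi h}{\alpha}\,R^4k^3e^{-2kR},\qquad N=\frac{3\pi h}{8\alpha}. \tag{27}
$$

The memory is $O(h)$, so its contribution to $N$ is of higher order. This is the weak-field spectrum of [9]. With (14) it gives $\alpha N=(3\pi/8)\,4^{1/5}\lambda^4$. The power $4/5$ is thus correct at low energy.

### C. Above the sphaleron

For $q_0\gg1$ the phase $\theta$ oscillates $O(q_0)$ times across the shell. Define

$$
\beta_j=\frac{1}{\sinh(j\pi/2)}\quad(j\text{ odd}),\qquad \beta_j=\frac{1}{\cosh(j\pi/2)}\quad(j\text{ even}).
$$

Appendix B shows that, at fixed $k_0R$,

$$
\alpha N=C\,h^{3/4}+O(h^{1/2}),\qquad C=\frac{\pi^6}{32\,G_0^5}\sum_{j\ge1}j^3\beta_j^2 . \tag{28}
$$

The sum is $0.1888+0.0595+0.0087+0.0009+0.0001+\dots=0.258$, so $C=2.00$. The exponent in (2) is therefore optimal, and the best constant lies between $2.00$ and $\pi$.

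Combining (27) and (28) with (14) and (15), we find for the exact singular solution

$$
\boxed{\;N\simeq\frac{1.55}{\alpha}\left(\frac Q{M_S}\right)^{4/5}\ \ (Q\ll M_S),\qquad N\simeq\frac{2.35}{\alpha}\left(\frac Q{M_S}\right)^{3/5}\ \ (Q\gg M_S)\;} \tag{29}
$$

For the LS parameters adopted by JSZ, $h=\lambda^4$, Eq. (28) gives $2.00\,\lambda^3/\alpha$ instead of $1.1\,\lambda^4/\alpha$.

The limiting shape of the spectrum follows by stationary phase. The harmonics $\pm j$ of Appendix B are emitted with wavenumber $k=k_j\sin^2\tau$, where $k_j=j\Omega/R$. By (15), $k_j\simeq j\pi/(2T)$. They carry $N_j$ gluons, where $\alpha N_j/h^{3/4}$ is the $j$-th term of $C$. These are distributed in $\tau$ with weight $\sin^2\tau$. After averaging over the interference fringes,

$$
n(k)\simeq\sum_{j:\,k_j>k}\frac{2N_j}{\pi k_j}\sqrt{\frac{k}{k_j-k}} . \tag{30}
$$

The spectrum consists of bands, and the first holds 73% of the gluons. Their momenta are set by the tunneling time, $k\sim1/T\sim\lambda^2/\rho$, and not by the size of the cluster.

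Energy conservation in (30) requires $\sum_j j^4\beta_j^2=64\,G_0^6/\pi^6$. Both sides equal $0.3380$.

## VI. Conclusions

The flux of conformal energy at null infinity limits the amplitude of any regular O(3) symmetric Yang-Mills wave. This gives the bound (22), whose exponent is optimal. The high-energy escape configuration of the Landau method consequently radiates $O(Q^{3/5})$ gluons, and the rescaling law (1) fails far above the sphaleron.

When the Landau branches are joined on their singular spheres, the escape configuration and its spectrum are given exactly by (11), (12) and (26) at all energies. The multiplicity then follows (29).

For matching on planes we have proved only the upper bound (24), using the leading-order profile of DP. That configuration is not an LS field, and its evolution could move energy to still harder gluons. The best constant in (2) also remains open. All our results are classical, and so apply for $\alpha\ll1$.

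## Appendix A: Gluon Number on the Circle

Let $\Xi\in C^1[0,\pi]$ with $\Xi(0)=\Xi(\pi)$, and expand $\Xi=\sum_n c_ne^{2in\tau}$. Plancherel's theorem and $\int dx\,|e^{ikx}-1|^2/x^2=2\pi|k|$ turn (16), with no cutoff, into

$$
\alpha N[\Xi]=\frac1\pi\int du\,du'\,\frac{|\Xi(u)-\Xi(u')|^2}{(u-u')^2}.
$$

For $u=-R\cot\tau$,

$$
\frac{du\,du'}{(u-u')^2}=\frac{d\tau\,d\tau'}{\sin^2(\tau-\tau')}.
$$

Using $\int_0^\pi dx\,\sin^2(nx)/\sin^2x=\pi|n|$, we obtain

$$
\alpha N[\Xi]=4\pi\sum_n|n|\,|c_n|^2=2\,\langle\Xi,|p|\,\Xi\rangle . \tag{A1}
$$

Here $p=-i\,d/d\tau$ with periodic boundary conditions. This is the familiar conformal invariance of the $H^{1/2}$ seminorm.

The first inequality in (19) follows from Cauchy-Schwarz. The second follows from $2|p|\le p^2$, which holds because the eigenvalues of $p$ are even integers.

## Appendix B: LS Solution at Large Amplitude

For $q_0^2>2$, put $\nu^2=2(q_0^2-1)$ and $m=q_0^2/\nu^2=\tfrac12+O(q_0^{-2})$. Then

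$$
q=q_0\,\mathrm{cn}(\nu\tau|m),\qquad e^{i\theta}=\mathrm{dn}(\nu\tau|m)+i\sqrt m\,\mathrm{sn}(\nu\tau|m).
$$

We split (25) into $\Phi_1=iq\sin\tau\,e^{i\theta}$ and $\Phi_2=-\cos\tau\,e^{i\theta}$.

We have $|\Phi_2|\le1$ and $|\Phi_2'|\le1+q_0$. Removing the memory and using (19) and (21) gives $\alpha N[\Phi_2]=O(q_0+\ell)$.

The function $\Phi_1$ vanishes at both ends, so (A1) applies to it. Its gluons with $k<1/R$ number at most

$$
\frac{2}{\alpha R}\int du\,|\Phi_1|^2=\frac2\alpha\int_0^\pi q^2\,d\tau=O(q_0^2/\alpha).
$$

The cutoff can therefore be dropped at the accuracy of (28). Expand

$$
\Phi_1=iq_0\sin\tau\sum_{j\in\mathbb Z}\gamma_j\,e^{ij\Omega\tau},\qquad \Omega=\frac{\pi\nu}{2\mathbf K(m)} .
$$

The $\gamma_j$ are the Fourier coefficients of $\mathrm{cn}\,(\mathrm{dn}+i\sqrt m\,\mathrm{sn})$. They decay exponentially, uniformly for $m$ near $\tfrac12$.

For any real $\omega$, the function $F_\omega=\sin\tau\,e^{i\omega\tau}$ lies in the domain of $p$. Since $\big||2n|-|\omega|\big|\le|2n-\omega|$,

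$$
\big\|(|p|-|\omega|)F_\omega\big\|\le\|(p-\omega)F_\omega\|=\sqrt{\pi/2}.
$$

Also $\langle F_{j'\Omega},F_{j\Omega}\rangle=\tfrac\pi2\delta_{jj'}+O(1/\Omega)$. Inserting both facts in (A1) gives

$$
\alpha N[\Phi_1]=\pi q_0^2\,\Omega\sum_{j\in\mathbb Z}|j|\,|\gamma_j|^2+O(q_0^2). \tag{B1}
$$

At this accuracy we may set $m=\tfrac12$. Then $\mathbf K=\sqrt2\,G_0$, the nome is $e^{-\pi}$, and $\Omega\simeq\pi q_0/(2G_0)$. With $x$ the elliptic argument,

$$
\mathrm{cn}\left(\mathrm{dn}+\frac{i}{\sqrt2}\,\mathrm{sn}\right)=\frac{d}{dx}\left(\mathrm{sn}-i\sqrt2\,\mathrm{dn}\right).
$$

The standard Fourier series [19], with $v=\pi x/2\mathbf K$, read

$$
\mathrm{sn}=\frac{\pi}{G_0}\sum_{j=1,3,\dots}\beta_j\sin jv,\qquad \sqrt2\,\mathrm{dn}=\text{const}+\frac{\pi}{G_0}\sum_{j=2,4,\dots}\beta_j\cos jv .
$$

Hence $\gamma_0=0$ and $|\gamma_{\pm j}|=\pi^2j\beta_j/(4\sqrt2\,G_0^2)$. Equation (B1) becomes $Cq_0^3+O(q_0^2)$.

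By the triangle inequality, adding $\Phi_2$ changes this by $O(q_0^2)$. Since $h^{1/4}=q_0+O(1/q_0)$, we obtain (28).

## Appendix C: Other Gauge Groups

A spherically symmetric $SU(N_c)$ field is labeled by an su(2) subalgebra with generators $T_a$ and index $I=2\,\mathrm{tr}\,T_3^2$ [20]. The field $\phi$ is a matrix with $[T_3,\phi]=\phi$, and $a_\mu$ commutes with $T_3$. The action is again (3), with

$$
|\phi|^2=\mathrm{tr}\,\phi^\dagger\phi,\qquad \mathcal B=\tfrac12[\phi,\phi^\dagger]-T_3 .
$$

The squares $\mathcal E^2$ and $\mathcal B^2$ now stand for $2\,\mathrm{tr}\,\mathcal E^2$ and $2\,\mathrm{tr}\,\mathcal B^2$.

Section IV used the form of $\mathcal B$ only to bound $|\phi|^2$. Here

$$
|\phi|^2-I=2\,\mathrm{tr}(T_3\mathcal B)\le\sqrt I\,\big(2\,\mathrm{tr}\,\mathcal B^2\big)^{1/2},
$$

and $|\phi|^2=I$ wherever $\mathcal B=0$. The proof therefore applies to $\phi/\sqrt I$, with $\alpha\to\alpha/I$ and $h\to h/I$. The leading bound becomes

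$$
N\le\frac{\pi I^{1/4}}{\alpha}\,h^{3/4}\,(1+o(1)).
$$

In SU(3) the index is $1$ or $4$. The bound (2) thus holds for every regular spherically symmetric gluon field of QCD, with $\pi$ replaced by at most $\sqrt2\,\pi$.
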